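\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\supp{\operatorname{supp}}
\newcommand\cC{{\mathcal C}}
\newcommand\x{{\bf x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Exposed circuits and linear divisors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circuit of a uniform clutter is exposed if only one maximal clique contains it. Dochtermann proved that this happens exactly when an associated colon ideal is generated by variables, and that these variables are then indexed by the complement of the clique. We give a self-contained proof in which both directions, together with the description of the variables, come from one chain of three equivalences. We compare it with the earlier arguments, and also derive the corresponding statement about shellings without any algebra.
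\end{abstract}

\maketitle

\section{Introduction}

Chordal graphs, those with no induced cycle longer than a triangle, can be recognized by the ways they can be taken apart. The classical procedure removes vertices. Culbertson, Guralnik, and Stiller \cite{CGS} found one that removes edges: the connected chordal graphs are those reached from a complete graph by repeatedly deleting an edge that lies in just one maximal clique and is not itself that clique.

The same graphs can also be recognized algebraically. By Fr\"oberg \cite{Fro}, chordality of $G$ is equivalent to the edge ideal of $\overline G$ having a linear resolution. By Herzog, Hibi, and Zheng \cite{HHZ}, it is also equivalent to that ideal having linear quotients. The main theorem of Dochtermann's paper \cite{Doc} matches the deletion of edges with linear quotients one step at a time, and does so for uniform clutters of every rank.

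\begin{mainthm}[Dochtermann]
Let $e$ be a circuit of a $d$-clutter $\cC$ on $[n]$, where $d \geq 1$. The monomial $\x_e$ is a linear divisor for $I_{\overline \cC}$ if and only if $e$ is exposed. More precisely, a set $K \subseteq [n]$ satisfies
\[(I_{\overline \cC} : \x_e) = \langle x_v : v \notin K \rangle\]
if and only if $K$ is the unique maximal clique containing $e$.
\end{mainthm}

The proof in \cite{Doc} goes from the clique to the ideal and then from the ideal to the clique, with five verifications in all. We start instead from a set that exists whether or not $e$ is exposed: the union $N$ of all maximal cliques containing $e$. The variables in the colon ideal are always those indexed outside $N$, and each side of the theorem just says that $N$ is a clique. The argument uses no formula for the generators of a colon ideal, no prime decomposition, and no duality.

The ingredients are not new. The membership test we use is the starting point of Stanley--Reisner theory. The complement of $N$ is the neighbor set of Jaramillo and Villarreal \cite{JV}, which Civan \cite{Civ} related to free faces. Asking whether a closed neighborhood is a clique is also how Bigdeli, Yazdan Pour, and Zaare-Nahandi \cite{BYZ} define simplicial ridges. Our contribution is only the short route from the definitions to the theorem.

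Section \ref{sec:def} fixes notation. Section \ref{sec:main} contains the proof, an example, and a comparison with earlier arguments. Section \ref{sec:shell} treats shellings, and Section \ref{sec:final} comments on the hypotheses.

\section{Definitions and objects of study}\label{sec:def}

\subsection{Clutters and cliques}
We use the terminology of \cite{Doc}. A \emph{$d$-clutter} $\cC$ on $[n] = \{1, \dots, n\}$ is a family of $d$-subsets of $[n]$, its \emph{circuits}. The remaining $d$-subsets form the \emph{complement} $\overline \cC$, and $K_n^d$ is the clutter of all $d$-subsets.

A \emph{clique} of $\cC$ is a subset of $[n]$ that contains no member of $\overline \cC$. Thus circuits are cliques, and the cliques are exactly the subsets of the maximal cliques. (The empty set is not counted as a clique in \cite{Doc}; this plays no role below.) A circuit is \emph{exposed} if exactly one maximal clique contains it.

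\subsection{Circuit ideals and linear divisors}
Let $R = {\mathbb K}[x_1, \dots, x_n]$, where ${\mathbb K}$ is a field. For $S \subseteq [n]$ write $\x_S = \prod_{v \in S} x_v$, and for a monomial $m$ write $\supp(m) = \{v : x_v \text{ divides } m\}$. The two ideals of interest are
\[I_{\overline \cC} = \langle \x_f : f \in \overline \cC \rangle
\qquad \text{and} \qquad
(I_{\overline \cC} : \x_e) = \{r \in R : r\x_e \in I_{\overline \cC}\}.\]
The monomial $\x_e$ is a \emph{linear divisor} for $I_{\overline \cC}$ if the second ideal is generated by a set of variables. The empty set is allowed, and generates the zero ideal.

A polynomial belongs to an ideal generated by monomials exactly when each of its terms is divisible by a generator. In particular, an ideal generated by variables contains no other variable. Also, multiplication by $\x_e$ keeps distinct monomials distinct, so $(I_{\overline \cC} : \x_e)$ contains every term of each of its elements. It is therefore generated by the monomials it contains.

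\section{Main result and discussion}\label{sec:main}

\begin{thm}[{\cite[Theorem 3.1]{Doc}}]\label{thm:main}
Let $e$ be a circuit of a $d$-clutter $\cC$ on $[n]$, where $d \geq 1$. The monomial $\x_e$ is a linear divisor for $I_{\overline \cC}$ if and only if $e$ is exposed. More precisely, a set $K \subseteq [n]$ satisfies
\[(I_{\overline \cC} : \x_e) = \langle x_v : v \notin K \rangle\]
if and only if $K$ is the unique maximal clique containing $e$.
\end{thm}

\begin{proof}
Put $J = (I_{\overline \cC} : \x_e)$, and let $N \supseteq e$ be the union of the maximal cliques containing $e$. A monomial $m$ lies in $J$ exactly when some $\x_f$ with $f \in \overline \cC$ divides $m\x_e$. That is,
\begin{equation}\label{eq:test}
m \notin J \iff e \cup \supp(m) \text{ is a clique}.
\end{equation}
Taking $m = x_v$ shows that the variables in $J$ are the $x_v$ with $v \notin N$. So no other set of variables can generate $J$, and
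\begin{align*}
J = \langle x_v : v \notin N \rangle
&\iff \text{no monomial with support inside $N$ lies in $J$}\\
&\iff \text{$N$ is a clique}\\
&\iff \text{only one maximal clique contains $e$, namely $N$.}
\end{align*}
The first step holds because $J$ is generated by monomials. The second is \eqref{eq:test}, since the largest of the sets $e \cup \supp(m)$ in question is $N$ itself. The third holds because a clique containing a maximal clique is equal to it. Either condition on $K$ in the statement forces $K = N$, so both assertions follow.
\end{proof}

\begin{example}
Take the bipyramid from \cite[Section 3]{Doc}, the $3$-clutter on $[5]$ with $\overline \cC = \{125, 135, 145\}$. For $e = 123$ we have $N = 1234$. This is a clique, and the colon ideal is $\langle x_5 \rangle$. For $e = 234$ we have $N = 1234 \cup 2345 = [5]$. This is not a clique, so the colon ideal contains a monomial although it contains no variable. In fact it equals $\langle x_1x_5 \rangle$.
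\end{example}

We know of three other routes to Theorem \ref{thm:main}. None of the results cited in the following remarks is used in the proof above.

\begin{rem}[The original proof]
Given an exposed circuit, the argument in \cite{Doc} proves two inclusions of ideals, one of them through the generators $u/\gcd(u, \x_e)$ of the colon ideal. Given a linear divisor, it uses three arguments by contradiction to show that the unused variables index a clique, that this clique is maximal, and that no other maximal clique contains $e$. With $N$ fixed in advance, the inclusion $\langle x_v : v \notin N \rangle \subseteq J$ holds for every circuit. Maximality and uniqueness are automatic once $N$ is a clique, because $N$ contains every clique through $e$. The two remaining verifications are converses of each other, and become a single equivalence.
\end{rem}

\begin{rem}[Associated primes]
Prime colon ideals have been studied in connection with the v-number, and the theorem can be extracted from the work of Jaramillo and Villarreal \cite{JV} on stable sets and minimal vertex covers, together with Civan's translation to free faces \cite{Civ}. The quickest argument of this kind starts from the decomposition
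\[I_{\overline \cC} = \bigcap_{K} \langle x_v : v \notin K \rangle\]
over the maximal cliques $K$ \cite[Theorem 1.7]{MS}. It then applies the fact that if $I$ is an irredundant intersection of primes $P_1, \dots, P_s$, then $(I : g) = P_i$ exactly when $P_i$ is the only one of them that omits $g$ (see \cite[Remark 2.8]{ASS}). One also needs that a prime of the form $(I:g)$ must be one of the $P_i$. The usual proof of the decomposition already uses the membership test behind \eqref{eq:test}. Our proof uses that test alone, and drops the decomposition and both facts about primes.
\end{rem}

\begin{rem}[Stars]
The closest route goes through the folklore identity $(I_\Delta : \x_e) = I_{\operatorname{star}_\Delta(e)}$ for the Stanley--Reisner ideal of a simplicial complex $\Delta$; see \cite{Tve} for stars in this role. Equation \eqref{eq:test} is this identity for the complex of cliques, read one monomial at a time. To deduce the theorem from the identity, one adds that a complex is determined by its ideal, that ideals of variables correspond to simplices, and that a star is a simplex exactly when its face lies in one facet. We have not seen this written out as a proof of Theorem \ref{thm:main}. It rests on the same observation as ours, so the saving here is smaller: working with the one set $N$ makes the auxiliary complexes and their correspondence with ideals unnecessary.
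\end{rem}

\section{Application: shellings}\label{sec:shell}

The applications to extendable shellability in \cite{Doc} rest on a dictionary between exposed circuits and shellings, which is obtained there from Theorem \ref{thm:main} and Alexander duality for ideals. Looking at all the cliques through a circuit gives this dictionary directly.

Let $F_1, \dots, F_r$ be distinct subsets of $[n]$ of equal size. Call a set \emph{new at step $i$} if it is contained in $F_i$ and in no earlier $F_j$. In one of the standard equivalent definitions \cite[Section III.2]{Sta}, the sequence is a \emph{shelling} if at each step $i$ there is a unique minimal new set. This set is the \emph{restricted set} of $F_i$.

\begin{prop}[{cf.\ \cite[Lemma 4.2]{Doc}}]\label{prop:shell}
Let $e_1, \dots, e_r$ be distinct $d$-subsets of $[n]$. Put $F_i = [n] \setminus e_i$ and $\cC_i = K_n^d \setminus \{e_1, \dots, e_{i-1}\}$. Then $F_1, \dots, F_r$ is a shelling if and only if $e_i$ is exposed in $\cC_i$ for every $i$. In that case the restricted set of $F_i$ is the complement of the maximal clique of $\cC_i$ containing $e_i$.
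\end{prop}

\begin{proof}
A set is new at step $i$ exactly when its complement contains $e_i$ and no earlier $e_j$, that is, when its complement is a clique of $\cC_i$ containing $e_i$. Complementation reverses inclusion, so the minimal new sets are the complements of the maximal cliques containing $e_i$.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof of Theorem \ref{thm:main} never uses the sizes of the sets involved. One may replace $\overline \cC$ by any family of subsets of $[n]$, and $e$ by any set containing no member of that family. The same lines then show that a face $e$ of a simplicial complex $\Delta$ lies in a unique facet $K$ if and only if $(I_\Delta : \x_e) = \langle x_v : v \notin K \rangle$. This is the generality of \cite{JV} and \cite{Civ}. Primality is not used either, so ${\mathbb K}$ may be any nonzero commutative ring.

\end{document}
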